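\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=410pt,textheight=620pt]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pom}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Uniform rectifiability and DKP operators]{Uniform rectifiability and Dahlberg--Kenig--Pipher operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
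\subjclass[2020]{35J25, 42B37, 31B35}
\keywords{Elliptic measure, uniform domain, $A_\infty$ class, exterior corkscrew, Harnack's inequality}

\begin{abstract}
Hofmann, Martell, Mayboroda, Toro and Zhao proved that, on a uniform domain with Ahlfors regular boundary, the elliptic measure of a Dahlberg--Kenig--Pipher operator is an $A_\infty$ weight if and only if the boundary is uniformly rectifiable. We give a short proof of the new implication in their theorem, from $A_\infty$ to the geometry.

By pigeonholing we find a point near which the coefficients are almost constant, and at which the gradient of the Green function is almost maximal. Harnack's inequality, applied to a directional derivative, then produces an exterior corkscrew. The argument uses no compactness, extrapolation or sawtooth domains, and it treats large Carleson constants and non-symmetric coefficients directly.
\end{abstract}

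\maketitle
\tableofcontents

\section{Introduction}

Since the work of F. and M. Riesz \cite{RR} on simply connected planar domains, absolute continuity of harmonic measure has been known to be tied to rectifiability of the boundary. The scale-invariant form of this relationship is especially clean on uniform domains with Ahlfors regular boundary (all terms are defined in Section \ref{s:prelim}). For such a domain three properties are equivalent: harmonic measure is an $A_\infty$ weight, the boundary is uniformly rectifiable, and the domain is chord-arc. The first implies the second by \cite{HMU}, the second implies the third by \cite{AHMNT}, and the third implies the first by \cite{DJ} or \cite{Sem}.

We are concerned with the same question for $L=-\divg(\A\nabla)$, where $\A$ is a real $n\times n$ matrix on a domain $\Omega\subset\RR^n$ and, for some $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{ellip}
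\langle \A(X)\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad
|\langle \A(X)\xi,\zeta\rangle|\le\Lambda|\xi||\zeta|
\qquad (X\in\Omega,\ \xi,\zeta\in\RR^n).
\end{equation}
Ellipticity alone is not enough, since the elliptic measure $\omega_L$ can be singular even on a smooth domain \cite{CFK,MM}. Write $\delta(X)=\dist(X,\pom)$. The \textbf{Dahlberg--Kenig--Pipher (DKP) condition} consists of two further hypotheses:
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=0.15cm]
\item\label{H1} $\A$ is locally Lipschitz in $\Omega$, and $|\nabla\A|\,\delta\in L^\infty(\Omega)$.
\item\label{H2} $\displaystyle\sup_{q\in\pom,\ 0<r<\diam(\pom)}\ \frac1{r^{n-1}}\iint_{B(q,r)\cap\Omega}|\nabla\A(Y)|^2\,\delta(Y)\,dY<\infty$.
\end{enumerate}
The theorem of Kenig and Pipher \cite{KP}, combined with the method of \cite{DJ}, gives $\omega_L\in A_\infty$ for these operators on every chord-arc domain. Hofmann, Martell and Toro \cite{HMT} obtained a converse under the stronger assumption that $|\nabla\A|\,dY$ is a Carleson measure (see also \cite{CHMT}). The full DKP class was reached by Hofmann, Martell, Mayboroda, Toro and Zhao.

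\begin{theorem}[{\cite[Theorem 1.6]{HMMTZ}}]\label{thm:main}
Suppose that $\Omega\subset\RR^n$, $n\ge3$, is a uniform domain, bounded or not, whose boundary is Ahlfors regular. Suppose that $\A$, which need not be symmetric, satisfies \eqref{ellip}, \ref{H1} and \ref{H2}. Then these three statements are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0.1cm]
\item\label{m1} $\omega_L\in A_\infty(\sigma)$, where $\sigma=\mathcal H^{n-1}|_{\pom}$.
\item\label{m2} The boundary of $\Omega$ is uniformly rectifiable.
\item\label{m3} The domain $\Omega$ is chord-arc.
\end{enumerate}
\end{theorem}

The implications \ref{m2}$\iff$\ref{m3}$\implies$\ref{m1} are the earlier results just mentioned. They are quoted in \cite{HMMTZ}, and we quote them too. The contribution of \cite{HMMTZ} is that \ref{m1} implies the other two, and we know of no other proof of this. It has two parts. The first treats small Carleson constants by compactness. The second removes the smallness by extrapolation of Carleson measures, which requires transferring the $A_\infty$ property to sawtooth subdomains. It also relies on the characterization of uniform rectifiability by Carleson estimates for bounded harmonic functions \cite{HMM,GMT}, and on a reduction to symmetric matrices \cite{CHMT}.

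We prove \ref{m1}$\implies$\ref{m3} with none of these tools. We need only textbook interior estimates and the two classical bounds for elliptic measure in Lemma \ref{lm:measure}. The idea is as follows. Every ball centered on $\pom$ contains a Whitney region, spanning as many scales as we wish, in which $\nabla\A$ is small and a normalized Green function $u$ is comparable to $\delta$. The constant of comparability does not depend on the number of scales. Hence the supremum of $|\nabla u|$ cannot keep growing along a long nested sequence of subregions, and at some point $X$ the gradient is almost maximal over a large neighborhood. Harnack's inequality now forces $\nabla u$ to stay close to $\nabla u(X)$ along Harnack chains. So $u$ is almost affine. As $u$ is positive, $\Omega$ must miss a ball on which the affine approximation is decidedly negative.

Several of the ingredients come from earlier work. Deriving geometric information from a Green function with almost constant gradient is the method of Lewis and Vogel \cite{LV}, developed further in \cite{HLMN}. There the good regions are found by integral estimates for second derivatives. Applying the maximum principle to a directional derivative where the gradient is extremal is a familiar device in the free boundary theory that began with \cite{AC}. The passage to an ample set on which the averages of the Poisson kernel are bounded above and below is done by a dyadic stopping time in \cite{HMT,HLMN}. Obtaining an exterior corkscrew from one good ball supplied by a Carleson condition is the strategy of \cite{AHMNT,HMT}. Finally, our Whitney regions are those of David and Mayboroda \cite{DM}, who use near constancy of $\A$ on such regions, together with compactness, to relate uniform rectifiability to approximation of the Green function by distance functions.

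Section \ref{s:prelim} contains definitions and standard estimates. In Section \ref{s:proof} we state two propositions and deduce Theorem \ref{thm:main} from them. They are proved in Sections \ref{s:region} and \ref{s:harnack}. In Section \ref{s:opt} we observe that \ref{m1}$\implies$\ref{m3} holds under a hypothesis weaker than \ref{H2}.

\section{Preliminaries}\label{s:prelim}

\subsection{Definitions}
Balls are open, and $\Delta(x,r)=B(x,r)\cap\pom$. By a \emph{surface ball} we mean such a set with $x\in\pom$ and $0<r<\diam(\pom)$.\footnote{This is the range of radii in \cite{HMT,CHMT}. In \cite{HMMTZ} the bound is written as $\diam(\Omega)$, which is the same number unless $\RR^n\setminus\Omega$ is compact. In that case exterior corkscrews cannot exist at all large scales, so the bound has to be read as $\diam(\pom)$.}

\begin{defn}
The boundary $\pom$ is \textbf{Ahlfors regular} if every surface ball satisfies $C_{AR}^{-1}r^{n-1}\le\sigma(\Delta(x,r))\le C_{AR}r^{n-1}$. It is \textbf{uniformly rectifiable} if, in addition, a fixed fraction of the measure of each $\Delta(x,r)$ is covered by the image of an $(n-1)$-dimensional ball of radius $r$ under a Lipschitz map, with a uniform bound on the Lipschitz constant.
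\end{defn}

\begin{defn}\label{def:uniform}
A connected open set $\Omega$ is a \textbf{uniform domain} if there are constants $M,C_1>1$ with the following two properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1cm]
\item Each surface ball $\Delta(x,r)$ has a \textbf{corkscrew point}, that is, a point $Y$ with $B(Y,r/M)\subset B(x,r)\cap\Omega$.
\item Any $X,Y\in\Omega$ are joined by a \textbf{Harnack chain} of at most
\[
M\Big(2+\log_2^+\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}\Big)
\]
balls $B\subset\Omega$. This means that the first ball contains $X$, the last contains $Y$, consecutive balls meet, and $C_1^{-1}\diam (B)\le\dist(B,\pom)\le C_1\diam (B)$.
\end{enumerate}
Increasing $M$ if necessary, we assume that $M\ge3$.
\end{defn}

\begin{defn}
A uniform domain with Ahlfors regular boundary is \textbf{chord-arc} if it satisfies the \textbf{exterior corkscrew condition}: for some $c>0$ and every surface ball $\Delta(x,r)$, the set $B(x,r)\setminus\overline\Omega$ contains a ball of radius $cr$.
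\end{defn}

\begin{defn}\label{def:Ainfty}
We write $\omega_L\in A_\infty(\sigma)$ if there are $C_0,\theta>0$ for which the following holds. Let $X_0$ be a corkscrew point for a surface ball $\Delta(q,r)$, and let $\Delta'=B'\cap\pom$ be a surface ball with $B'\subset B(q,r)$. Then
\begin{equation}\label{Ainfty}
\frac{\omega_L^{X_0}(E)}{\omega_L^{X_0}(\Delta')}\le C_0\Big(\frac{\sigma(E)}{\sigma(\Delta')}\Big)^\theta
\qquad\text{for all Borel sets }E\subset\Delta'.
\end{equation}
By Harnack's inequality, the choice of corkscrew point affects only $C_0$.
\end{defn}

The \emph{allowable constants} are $n,M,C_1,C_{AR},\lambda,\Lambda,C_0,\theta$ and the bounds in \ref{H1} and \ref{H2}. They are unchanged by translations and dilations. Unless we say otherwise, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on them.

\subsection{Whitney regions}
For $X\in\overline\Omega$, $r>0$ and $K\ge1$, define the open set
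\[
W_K(X,r)=\{Y\in\Omega:\ |Y-X|<Kr,\ \ \delta(Y)>r/K\}.
\]
If $x\in\pom$ and $X\in W_R(x,r)$, then $r/R<\delta(X)\le|X-x|<Rr$, and therefore
\begin{equation}\label{nest}
B(X,\delta(X)/2)\subset W_{2R}(x,r),\qquad W_K(X,\delta(X))\subset W_{2KR}(x,r).
\end{equation}

\subsection{Standard estimates for solutions and elliptic measure}
From now on $\Omega$ is a uniform domain with Ahlfors regular boundary, and $\A$ satisfies \eqref{ellip}. Solutions are understood in the weak sense, and $L^\top=-\divg(\A^\top\nabla)$. Recall that $\omega_L^X(\pom)\le1$ and that $X\mapsto\omega_L^X(E)$ is a solution for $L$. The Green function $G_L(X,\cdot)$ is a positive solution for $L^\top$ in $\Omega\setminus\{X\}$.

The next two estimates originate in \cite{Bou} and \cite{CFMS}, respectively. They require neither symmetry nor regularity of $\A$. For the present setting see \cite[Section 2]{HMT} or \cite{AHMT}, and also \cite[Section 15]{DFM}.

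\begin{lemma}\label{lm:measure}
Let $Y$ be a corkscrew point for the surface ball $\Delta(y,s)$. Then
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item $\omega_L^Y(\Delta(y,s))\gtrsim1$;
\item $G_L(X,Y)\approx s^{2-n}\,\omega_L^X(\Delta(y,s))$ for all $X\in\Omega\setminus B(y,2s)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Interior regularity, \cite[Theorems 8.8, 8.32 and Corollary 8.36]{GT}}]\label{lm:grad}
Assume \ref{H1}, and let $L^\top u=0$ in an open set $U\subset\Omega$. Then $u\in C^1(U)\cap W^{2,2}_{\rm loc}(U)$, and
\[
|\nabla u(X)|\lesssim\frac1{\delta(X)}\sup_{B(X,\delta(X)/2)}|u|
\qquad\text{whenever }B(X,\delta(X)/2)\subset U.
\]
\end{lemma}

\begin{lemma}[{Harnack's inequality, \cite[Theorems 8.17 and 8.18]{GT}}]\label{lm:harnack}
Let $B$ be a ball of radius $s$ with $4B\subset\Omega$, and let $f\in L^{2n}(4B;\RR^n)$. If $0\le w\in W^{1,2}(4B)$ and $\divg(\A^\top\nabla w)=\divg f$ in $4B$, then
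\[
\sup_Bw\lesssim\inf_Bw+s^{1/2}\|f\|_{L^{2n}(4B)}.
\]
\end{lemma}

\section{Proof by pigeonholing}\label{s:proof}

We first record the parts of Theorem \ref{thm:main} that predate \cite{HMMTZ}. They play no role in the proof of \ref{m1}$\implies$\ref{m3}.

\begin{theorem}\label{thm:known}
Let $\Omega$ be a uniform domain with Ahlfors regular boundary.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item If $\Omega$ is chord-arc, then $\pom$ is uniformly rectifiable \cite{DJ}.
\item If $\pom$ is uniformly rectifiable, then $\Omega$ is chord-arc \cite[Theorem 1.1]{AHMNT}.
\item If $\Omega$ is chord-arc and $\A$ satisfies \eqref{ellip}, \ref{H1} and \ref{H2}, then $\omega_L\in A_\infty(\sigma)$ \textup{(}\cite{KP,DJ}; see \cite[Section 1 and Appendix A]{HMT} for this formulation\textup{)}.
\end{enumerate}
\end{theorem}

Our first proposition supplies a good Whitney region. It is essential that $C_*$ does not depend on $R$ or $\eta$.

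\begin{prop}\label{prop:region}
Assume \ref{H2} and $\omega_L\in A_\infty(\sigma)$. There is $C_*\ge1$, depending only on the allowable constants, with the following property. Given $R\ge1$ and $\eta>0$, there is $\rho>0$, depending only on $R$, $\eta$ and the allowable constants, such that for each surface ball $\Delta(q,r_0)$ one can find $x\in\pom$ and $r\ge\rho r_0$ with $B(x,Rr)\subset B(q,r_0)$,
\begin{equation}\label{small}
\iint_{W_R(x,r)}|\nabla\A|^2\,\delta\,dY\le\eta\,r^{n-1},
\end{equation}
and a solution of $L^\top u=0$ in $W_R(x,r)$ with
\begin{equation}\label{comparable}
C_*^{-1}\delta\le u\le C_*\delta\qquad\text{in }W_R(x,r).
\end{equation}
\end{prop}

The second turns a point of almost maximal gradient into an exterior ball.

\begin{prop}\label{prop:ball}
Assume \ref{H1}. Given $T\ge1$, there are $K>1$ and $\epsilon\in(0,1)$, depending only on $T$ and the allowable constants, with the following property. Let $X\in\Omega$ with $\delta(X)<\diam(\pom)$, and let $u$ be a positive solution of $L^\top u=0$ in $U=W_K(X,\delta(X))$. Suppose that
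\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1cm]
\item\label{b1} $\sup_U|\nabla u|\le(1+\epsilon)|\nabla u(X)|$;
\item\label{b2} $u(X)\le T\,\delta(X)\,|\nabla u(X)|$;
\item\label{b3} $\iint_U|\nabla\A|^2\,\delta\,dY\le\epsilon\,\delta(X)^{n-1}$.
\end{enumerate}
Then $B(X,(T+5)\delta(X))\setminus\overline\Omega$ contains a ball of radius $\delta(X)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:known}, it is enough to assume \ref{m1} and verify the exterior corkscrew condition. Take $C_*$ from Proposition \ref{prop:region}, put $T=4C_*^2$, and take $K$ and $\epsilon$ from Proposition \ref{prop:ball}. Enlarging $K$ only strengthens the hypotheses of that proposition, so we may assume $K\ge MT$. Let $J\ge2$ be an integer, to be fixed in Step 2 in terms of the allowable constants, and set
\[
R=2(2K)^J,\qquad\eta=\epsilon R^{1-n}.
\]
Given a surface ball $\Delta(q,r_0)$, let $x$, $r$ and $u$ be as in Proposition \ref{prop:region}. Rescale so that $r=1$, keeping \eqref{comparable}. Then $R\le r_0<\diam(\pom)$ and $\rho r_0\le 1$. Write
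\[
W^j=W_{(2K)^j}(x,1),\qquad m_j=\sup_{W^j}|\nabla u|,\qquad 1\le j\le J.
\]

\noindent\textbf{Step 1.} We claim that, for some $C_2$ depending only on the allowable constants and not on $J$,
\begin{equation}\label{mj}
(2C_*)^{-1}\le m_1\le m_2\le\dots\le m_J\le C_2.
\end{equation}
The last inequality follows from \eqref{nest}, \eqref{comparable} and Lemma \ref{lm:grad}. For the first, let $P$ be a corkscrew point for $\Delta(x,1)$, so that $1/M\le\delta(P)<1$. Move from $P$ straight toward a nearest boundary point, and stop at the point $P'$ where $\delta(P')=\delta(P)/(2C_*^2)$. The segment $[P,P']$ has length less than $\delta(P)$, and it lies in $W^1$ because $K\ge4MC_*^2$. By \eqref{comparable},
\[
u(P)-u(P')\ge C_*^{-1}\delta(P)-C_*\delta(P')=(2C_*)^{-1}\delta(P).
\]
Hence $|\nabla u|\ge(2C_*)^{-1}$ somewhere on the segment.

\medskip
\noindent\textbf{Step 2.} Fix $J$ so that $(1+\epsilon)^{J-1}>2C_*C_2$. By \eqref{mj}, some $j<J$ satisfies $m_{j+1}<(1+\epsilon)m_j$. So there is $X\in W^j$ with
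\[
m_{j+1}<(1+\epsilon)|\nabla u(X)|.
\]
We check the hypotheses of Proposition \ref{prop:ball} at $X$. Note that $1/R<\delta(X)<R<\diam(\pom)$. By \eqref{nest} we have $W_K(X,\delta(X))\subset W^{j+1}\subset W_R(x,1)$, which gives \ref{b1}. Next, $|\nabla u(X)|\ge m_1/2\ge(4C_*)^{-1}$ and $u(X)\le C_*\delta(X)$, which gives \ref{b2}. Finally, \ref{b3} follows from \eqref{small}, since $\eta\le\epsilon\,\delta(X)^{n-1}$.

\medskip
\noindent\textbf{Step 3.} Proposition \ref{prop:ball} yields a ball of radius $\delta(X)>1/R\ge(\rho/R)\,r_0$ which misses $\overline\Omega$ and is contained in
\[
B(X,(T+5)\delta(X))\subset B\big(x,(T+6)(2K)^j\big)\subset B(x,R)\subset B(q,r_0).
\]
Since $\rho/R$ depends only on the allowable constants, $\Omega$ is chord-arc.
\end{proof}

\section{Consequences of the \texorpdfstring{$A_\infty$}{A-infinity} and Carleson hypotheses}\label{s:region}

\begin{proof}[Proof of Proposition \ref{prop:region}]
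Rescale so that $r_0=10M$. Let $X_0$ be a corkscrew point for $\Delta(q,r_0)$, so that $\delta(X_0)\ge10$, and put
\[
\omega=\omega_L^{X_0},\qquad u=G_L(X_0,\cdot),\qquad\Delta_0=\Delta(q,1).
\]
Lemma \ref{lm:measure}(a) and Harnack's inequality along a chain give $\omega(\Delta_0)\gtrsim1$. By \eqref{Ainfty}, $\omega(E)\lesssim\sigma(E)^\theta$ for all Borel sets $E\subset\Delta_0$.

\medskip
\noindent\textbf{Step 1.} \emph{There are $\tau\approx1$ and a Borel set $F\subset\Delta_0$ with $\sigma(F)\gtrsim1$ such that}
\begin{equation}\label{F}
\tau s^{n-1}\le\omega(\Delta(y,s))\le\tau^{-1}s^{n-1}\qquad\text{for all }y\in F,\ 0<s\le1.
\end{equation}

For $0<\tau<1$, let $E^+$ be the set of $y\in\Delta_0$ at which the upper bound fails for some $s=s(y)\le1$. Define $E^-$ in the same way for the lower bound. Both sets are relatively open. Put $F=\Delta_0\setminus(E^+\cup E^-)$.

By Vitali's lemma, $E^+$ is covered by balls $B(y_i,5s_i)$, with $y_i\in E^+$ and $s_i=s(y_i)$, such that the $B(y_i,s_i)$ are disjoint. Hence
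\[
\sigma(E^+)\lesssim\sum_is_i^{n-1}\le\tau\sum_i\omega(\Delta(y_i,s_i))\le\tau.
\]
Likewise, $E^-$ is covered by balls $B(y_i,s_i)$, now with $y_i\in E^-$ and $s_i=s(y_i)$, such that the $B(y_i,s_i/5)$ are disjoint. Hence
\[
\omega(E^-)\le\tau\sum_is_i^{n-1}\lesssim\tau\,\sigma(\Delta(q,2))\lesssim\tau.
\]
It follows that
\[
1\lesssim\omega(\Delta_0)\le\omega(F)+\omega(E^+)+\omega(E^-)\lesssim\sigma(F)^\theta+\tau^\theta+\tau.
\]
Fixing $\tau$ small, in terms of the allowable constants only, gives $\sigma(F)\gtrsim1$.

\medskip
\noindent\textbf{Step 2.} \emph{Choice of $r$ and $x$.} Define a Borel measure on $\RR^n$ by
\begin{equation}\label{nu}
\nu(E)=\sigma\big(E\cap\Delta(q,2)\big)+\iint_{E\cap B(q,2)\cap\Omega}|\nabla\A|^2\,\delta\,dY.
\end{equation}
Let $N$ be a large integer. For $r=(3R)^{-2k}$, $1\le k\le N$, the $N$ layers
\[
S_r=\Big\{Z\in\RR^n:\ \frac r{3R}<\dist(Z,F)<3Rr\Big\}
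\]
are disjoint. Fix one of these values of $r$ with $\nu(S_r)\le\nu(\RR^n)/N$, and note that $3Rr\le1/3$. By Fubini's theorem and Ahlfors regularity,
\[
\int_F\nu\big(S_r\cap B(x,3Rr)\big)\,d\sigma(x)=\int_{S_r}\sigma\big(F\cap B(Z,3Rr)\big)\,d\nu(Z)\lesssim(Rr)^{n-1}\nu(S_r).
\]
Since $\sigma(F)\gtrsim1$, there is $x\in F$ such that the set $S=S_r\cap B(x,3Rr)$ satisfies
\begin{equation}\label{avg}
\nu(S)\le C\,(Rr)^{n-1}\,\frac{\nu(\RR^n)}N.
\end{equation}
By \ref{H2}, $\nu(\RR^n)\lesssim1$. We can therefore fix $N$, depending only on $R$, $\eta$ and the allowable constants, so that \eqref{avg} implies
\begin{equation}\label{S}
\nu(S)<\min\Big\{\eta\,r^{n-1},\ C_{AR}^{-1}\Big(\frac r{2R}\Big)^{n-1}\Big\}.
\end{equation}
We have $B(x,3Rr)\subset B(q,2)\subset B(q,r_0)$, and $r\ge\rho r_0$ with $\rho=(3R)^{-2N}/(10M)$.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of \eqref{small} and \eqref{comparable}.} Let $Y\in W_R(x,r)$. Then
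\[
r/R<\delta(Y)\le\dist(Y,F)\le|Y-x|<Rr.
\]
Thus $W_R(x,r)\subset S$, and \eqref{small} follows from \eqref{S}. Also $X_0\notin W_R(x,r)$, so $L^\top u=0$ there.

Let $\hat y\in\pom$ be a nearest point to $Y$, so that $|\hat y-x|<2Rr$. If we had $\dist(\hat y,F)\ge r/R$, then $\Delta(\hat y,r/(2R))$ would be contained in $S$. This is impossible by \eqref{S} and Ahlfors regularity. Hence some $y\in F$ satisfies $|y-\hat y|<r/R<\delta(Y)$, and so $|Y-y|<2\delta(Y)$.

Put $s=3\delta(Y)<1$. Then $B(Y,s/3)\subset B(y,s)\cap\Omega$, so $Y$ is a corkscrew point for $\Delta(y,s)$. Since $X_0\notin B(y,2s)$, Lemma \ref{lm:measure}(b) and \eqref{F} give
\[
u(Y)\approx s^{2-n}\,\omega(\Delta(y,s))\approx s=3\delta(Y).
\]
The constants here do not involve $R$ or $\eta$, and this proves \eqref{comparable}.
\end{proof}

\section{From an almost maximal gradient to an exterior ball}\label{s:harnack}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
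In this proof constants may also depend on $T$, but never on $\epsilon$. By \ref{b2}, $\nabla u(X)\ne0$. After translating, dilating and multiplying $u$ by a positive constant, we may assume that
\[
X=0,\qquad\delta(0)=1,\qquad e:=\nabla u(0)\text{ is a unit vector}.
\]
We show that the ball $B^-=B(-(T+4)e,1)$ misses $\overline\Omega$. Suppose it does not. Being open, it then contains a point $P\in\Omega$. If $\delta(P)\ge1$, let $Y=P$. Otherwise choose $y\in\pom$ with $|P-y|<1$, and let $Y$ be a corkscrew point for $\Delta(y,1)$. In both cases $Y\in\Omega$ lies within distance $3$ of the center of $B^-$, and
\begin{equation}\label{Y}
\delta(Y)\ge1/M,\qquad|Y|\le T+7,\qquad\langle Y,e\rangle\le-T-1.
\end{equation}

\noindent\textbf{Step 1.} \emph{Choice of $K$.} By \eqref{Y}, the points $0$ and $Y$ are joined by a Harnack chain whose length is bounded in terms of $M$ and $T$. Join $0$ to $Y$ by a polygonal path $\gamma$ with one segment in each ball of the chain, and cut each segment into $\lceil10C_1\rceil$ equal pieces. The resulting vertices $0=Z_0,Z_1,\dots,Z_k=Y$ satisfy
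\[
|Z_{i+1}-Z_i|\le\delta(Z_i)/10,\qquad k\le k_0=k_0(M,C_1,T).
\]
By induction, $2^{-i}\le\delta(Z_i)\le2^i$ and $|Z_i|\le2^i$. Set $K=2^{k_0+2}$ and $B_i=B(Z_i,\delta(Z_i)/8)$. Then $\gamma$ has length at most $K$, the segment $[Z_i,Z_{i+1}]$ lies in $B_i$, and the closure of $4B_i$ lies in $U=W_K(0,1)$.

\medskip
\noindent\textbf{Step 2.} \emph{The gradient is almost constant on $\gamma$.} Let
\[
w=1+\epsilon-\partial_eu,\qquad f=(\partial_e\A^\top)\nabla u.
\]
By \ref{b1}, $w\ge0$ in $U$, while $w(0)=\epsilon$. By Lemma \ref{lm:grad}, $w\in C(U)\cap W^{1,2}_{\rm loc}(U)$, and we may differentiate $\divg(\A^\top\nabla u)=0$ in the direction $e$ to obtain
\[
\divg(\A^\top\nabla w)=\divg f\qquad\text{in }U.
\]
In $U$ we have $|f|\le2|\nabla\A|$ and $\delta>1/K$, and hence $|\nabla\A|\lesssim1$ by \ref{H1}. So \ref{b3} gives
\[
\iint_U|f|^{2n}\,dZ\lesssim\iint_U|\nabla\A|^2\,\delta\,dZ\le\epsilon.
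\]
Lemma \ref{lm:harnack} now shows that $\sup_{B_i}w\lesssim w(Z_i)+\epsilon^{1/(2n)}$ for each $i$. Since $w(Z_0)=\epsilon$ and $Z_{i+1}\in B_i$, at most $k_0$ applications of this inequality give $w\lesssim\epsilon^{1/(2n)}$ on $\gamma$. Using \ref{b1} once more, we find that on $\gamma$
\[
|\nabla u-e|^2=|\nabla u|^2-2\partial_eu+1\le(1+\epsilon)^2-2(1+\epsilon-w)+1=\epsilon^2+2w\lesssim\epsilon^{1/(2n)}.
\]

\noindent\textbf{Step 3.} \emph{Choice of $\epsilon$.} Integrate $\nabla u$ along $\gamma$. By \ref{b2} and \eqref{Y},
\[
u(Y)\le u(0)+\langle Y,e\rangle+C\epsilon^{1/(4n)}\le-1+C\epsilon^{1/(4n)}.
\]
If $\epsilon$ is so small that $C\epsilon^{1/(4n)}<1$, this contradicts the positivity of $u$ at $Y\in U$. Hence $B^-\subset B(0,T+5)\setminus\overline\Omega$.
\end{proof}

\section{On the optimality of the Carleson condition}\label{s:opt}

For the implication \ref{m3}$\implies$\ref{m1}, the examples of \cite{FKP} show that the square Carleson condition is sharp; see the discussion in \cite{HMMTZ}. The opposite implication needs less. For $0<t<1$, let
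\[
\Phi(t)=\sup_{q\in\pom,\ 0<r<\diam(\pom)}\ \frac1{r^{n-1}}\iint_{\{Y\in B(q,r)\cap\Omega:\ \delta(Y)>tr\}}|\nabla\A|^2\,\delta\,dY.
\]
Hypothesis \ref{H2} says that $\Phi$ is bounded. By Ahlfors regularity, the integral of $1/\delta$ over the same set is at most $Cr^{n-1}\log(2/t)$, so \ref{H1} alone gives $\Phi(t)\lesssim\log(2/t)$. Any improvement on this order of growth is enough.

\begin{corollary}\label{cor:log}
Let $\Omega\subset\RR^n$, $n\ge3$, be a uniform domain with Ahlfors regular boundary. Let $\A$ satisfy \eqref{ellip} and \ref{H1}, and suppose that $\Phi(t)=o(\log(1/t))$ as $t\to0$. If $\omega_L\in A_\infty(\sigma)$, then $\Omega$ is chord-arc and $\pom$ is uniformly rectifiable.
\end{corollary}

\begin{proof}
In the proof of \ref{m1}$\implies$\ref{m3}, hypothesis \ref{H2} served only to make $\nu(\RR^n)/N$ small in \eqref{avg}. Restrict the solid integral in \eqref{nu} to the set $\{\delta>(3R)^{-2N-1}\}$. This set contains $W_R(x,r)$ for each of the $N$ values of $r$, so \eqref{S} still implies \eqref{small} and \eqref{comparable}. For fixed $R$ we now have
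\[
\nu(\RR^n)\lesssim1+\Phi\big(\tfrac12(3R)^{-2N-1}\big)=o(N)\qquad\text{as }N\to\infty,
\]
uniformly in $q$ and $r_0$. Thus \eqref{S} holds for some $N$ that depends also on $\Phi$. The rest of the proof is unchanged.
\end{proof}

For example, the corollary applies if \ref{H1} holds and $|\nabla\A|^p\delta^{p-1}\,dY$ is a Carleson measure for some $2<p<\infty$. Indeed, H\"older's inequality with respect to $dY/\delta$ then gives $\Phi(t)\lesssim(\log(2/t))^{1-2/p}$.

\end{document}
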